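\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\F{\mathcal F}
\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\I{\mathcal I}
\newcommand\DD{\mathbf D}
\newcommand\HH{\mathsf H}
\newcommand\PP{\mathbb P}
\newcommand\red{/\!\!/}
\newcommand\eps{\epsilon}
\newcommand\Prim{\mathrm{Prim}}
\DeclareMathOperator\Dom{Dom}
\DeclareMathOperator\grad{grad}

\begin{document}

\title[Kirwan surjectivity for singular reductions]{Kirwan surjectivity in
basic intersection cohomology for singular reductions of Riemannian foliations}
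\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an isometric Hamiltonian transverse action of a Lie algebra on a
transversely symplectic Riemannian foliation. Lin and Wang proved Kirwan
surjectivity when the manifold is compact, the Lie algebra is abelian and zero
is a regular value of the moment map. We show that for every Lie algebra of
compact type and every proper moment map, the equivariant basic cohomology maps
onto the basic intersection cohomology of the reduced space, however singular
that space is. The target is defined by square-integrable basic forms. The
leaves need not be closed, and the isotropy weights may be irrational. Examples
show that the Riemannian, isometry and properness hypotheses cannot be omitted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let a compact connected Lie group $G$ act on a compact symplectic manifold $M$
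with moment map $\mu$. When $0$ is a regular value, Kirwan \cite{Kir84} showed
that every real cohomology class of $\mu^{-1}(0)/G$ comes from an equivariant
class on $M$. At a singular value the equivariant cohomology of $\mu^{-1}(0)$ is
infinite-dimensional and is no longer the cohomology of the quotient. The
natural target is then the intersection cohomology of the quotient. Surjections
onto it were obtained by Kirwan \cite{Kir86} and Woolf \cite{Wo03} for
projective varieties, and by Lerman and Tolman \cite{LT00} for circle actions.
Kiem and Woolf \cite{KW06} constructed a Kirwan map for singular symplectic
quotients by compact groups. Other targets are studied in \cite{DRS23} and
\cite{Hu26}.

For a transverse Lie algebra action on a foliation $(M,\F)$, the role of
equivariant cohomology is played by the equivariant basic cohomology
$H_\g(M,\F)$ of Goertsches and T\"oben \cite{GT18}. Casselmann \cite{Ca17}
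proved Kirwan surjectivity in this theory for torus actions on $K$-contact
manifolds. Lin and Wang \cite[Theorem 8.9]{LW24} proved it for isometric
Hamiltonian actions on transversely symplectic Riemannian foliations. They assume
that $M$ is compact, that $\g$ is abelian and that $0$ is a regular value.

In this paper we allow $\g$ to be nonabelian and $Z=\mu^{-1}(0)$ to be singular,
and we prove surjectivity onto a cohomology of the reduced space itself. On an
open dense subset $Z^\circ\subset Z$, the leaves and the action together generate
a regular foliation. We define the \textbf{basic intersection cohomology}
$IH(M\red\g)$ as the $L^2$ cohomology of its basic forms. For a compact group
acting on an orbifold this is the usual intersection cohomology of the quotient.
A \textbf{Kirwan morphism} is a morphism, in a derived category, from the Cartan
complex along $Z$ to the $L^2$ complex, which sends $1$ to $1$ and is linear over
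the forms that are basic for both $\F$ and $\g$. Section~\ref{s:IH} gives the
precise definitions.

\begin{theorem}[\textbf{Kirwan Surjectivity}]\label{t:intro}
Let $(M,\F,\omega)$ be a transversely symplectic Riemannian foliation. Let a Lie
algebra $\g$ of compact type act on it transversely and isometrically, with a
proper moment map. Then Kirwan morphisms exist, each of them has a right inverse,
and each of them induces a surjection
\[
\kappa:H^*_\g(M,\F)\longrightarrow IH^*(M\red\g).
\]
\end{theorem}

Compact type means that $\g$ has an invariant inner product. This is automatic
for an effective action with $M$ compact (Remark~\ref{r:type}). If $0$ is a
regular value, then $IH(M\red\g)\cong H_\g(Z,\F)$ and $\kappa$ is the restriction
map, so Theorem~\ref{t:intro} contains the theorem of Lin and Wang. At a singular
value we do not claim that $\kappa$ is unique. The following consequence involves
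no choice.

\begin{corollary}\label{c:intro}
In the situation of Theorem~\ref{t:intro}, suppose that the stabilizers on
$Z^\circ$ are zero. A class in $H_\g(Z^\circ,\F)$ extends to $M$ if and only if
it is represented by a closed square-integrable form that is basic for $\F$ and
$\g$.
\end{corollary}

These statements are proved as Theorem~\ref{t:main} and Corollary~\ref{c:main}.
We use the partial desingularization of Kirwan \cite{Kir85} and
Meinrenken--Sjamaar \cite{MS99}, as Kiem and Woolf do. From Woolf we take the
idea of constructing a morphism in the opposite direction and showing that the
composite is invertible. He obtains that morphism from the decomposition theorem
for algebraic maps, which is not available here. We obtain it by showing that
Kirwan's restriction map splits in families. Splittings of the Kirwan map at
regular values appear in Pomerleano and Teleman \cite{PT24}.

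Two further difficulties come from the foliated setting. First, the closure of an
orbit can have nontrivial basic cohomology, so the usual characterization of the
intersection complex by its stalks does not apply. Linearity over basic forms
takes its place. Second, a stabilizer may generate a non-closed subgroup of the
unitary group, and then the links of the singularities are not algebraic. The hard
Lefschetz property of the links must therefore be proved within the same
induction. It is the counterpart of Karu's theorem on nonrational polytopes
\cite{Ka04}, and for nonsingular links it is due to El Kacimi-Alaoui \cite{EK90}.
Our argument combines Cheeger's analysis on cones \cite{Ch80} with approximation
by complete K\"ahler metrics, a device that goes back to Demailly \cite{De82}.

Section~\ref{s:review} collects background, and Section~\ref{s:zero} describes
the singularities of $Z$. Section~\ref{s:IH} defines the objects in the theorem.
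Section~\ref{s:morse} contains the Morse theory. Sections~\ref{s:cones}
and~\ref{s:HL} contain the $L^2$ analysis, and Section~\ref{s:main} carries out
the induction. Section~\ref{s:orb} treats orbifolds, and Section~\ref{s:ex} tests
the hypotheses.

\section{Review of Riemannian foliations and transverse actions}\label{s:review}

We use the terminology of \cite[Sections 2--4]{LW24}. An \textbf{orbit} is an
orbit of the Lie algebroid $\g\ltimes\F$, and $\g_x$ is the stabilizer of $x$.
Invariant always means invariant under both $\F$ and $\g$, and equivariant maps
are foliate. Tangent spaces are taken modulo $T\F$, and $\g x$ denotes the tangent
space to the orbit. We write $\Omega_\g(M)$ for the basic Cartan complex, with
differential $d_\g=d-\iota$. An $\F$-basic form is \textbf{orbit-basic} if it is
killed by $\iota(\xi)$ and $\mathcal L(\xi)$ for all $\xi\in\g$.

\begin{definition}
A \textbf{Hamiltonian foliation} is a transversely symplectic Riemannian foliation
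with an isometric Hamiltonian transverse action of a Lie algebra $\g$ of compact
type, such that all orbits have compact closure.
\end{definition}

We fix an invariant inner product and identify $\g^*$ with $\g$. The condition on
orbits holds when $\mu$ is proper, since $|\mu|^2$ is invariant. By polar
decomposition we take the transverse metric to be $\omega(\cdot,J\cdot)$, with $J$
an invariant transverse almost complex structure.

\begin{remark}\label{r:type}
For an effective Hamiltonian action of any finite-dimensional Lie algebra, with
$M$ compact, $\xi\mapsto\max|\mu^\xi|$ is a norm preserved by the adjoint group.
That group is then bounded and preserves an inner product.
\end{remark}

We use the following standard facts. Where \cite{LS18} assumes completeness, the
compactness of the orbit closures serves the same purpose, because it gives the
transverse exponential map a uniform domain along each orbit.

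\begin{itemize}
\item[(R1)] The transverse distance to a compact invariant set is an invariant
function. Hence such a set has a basis of invariant neighborhoods, the orbit
closures partition $M$, and they form a paracompact Hausdorff space. Invariant
open covers have smooth invariant partitions of unity. Invariant submanifolds have
invariant tubular neighborhoods, and the action of $\g_x$ is linear in a chart at
$x$ \cite[Sections 3--4]{LS18}.

\item[(R2)] Invariant transverse vector fields lift to foliate vector fields with
equivariant flows. Equivariant homotopies induce homotopies of the Cartan
complexes and of the orbit-basic complexes \cite[Lemma 4.4.1]{LS21}.

\item[(R3)] A closed co-oriented invariant submanifold $\Sigma$ of codimension $r$
has an equivariant basic Thom form supported in any given invariant neighborhood.
Its restriction to $\Sigma$ is, up to a constant, the Pfaffian of the equivariant
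curvature of the normal bundle. Multiplication by the Thom form gives a long exact
sequence \cite[Sections 4--5]{LS21}
\[
\cdots\to H_\g^{*-r}(\Sigma,\F)\to H^*_\g(M,\F)\to H^*_\g(M\setminus\Sigma,\F)\to\cdots.
\]

\item[(R4)] Suppose $\mathfrak k\times\mathfrak l$ acts transversely and there is an
$\mathfrak l$-invariant basic connection form for $\mathfrak k$. Then the
$\mathfrak l$-Cartan complex of the $\mathfrak k$-basic forms is included
quasi-isomorphically in the $(\mathfrak k\times\mathfrak l)$-Cartan complex. The
Cartan map of the connection is a multiplicative left inverse
\cite[Appendix A]{LS21}.
\end{itemize}

\section{The zero level of the moment map}\label{s:zero}

A \textbf{linear model} is a pair $(\h,V)$, where $\h$ is a Lie algebra with an
invariant inner product and $V$ is a unitary representation with $V^\h=0$. Its
moment map is $\mu_V^\xi(v)=\frac12\omega(\xi v,v)$. Put
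\[
L=\{\mu_V=0,\ |v|=1\},\qquad P=L/S^1\subset\PP V,\qquad C=\{\mu_V=0,\ |v|<\eps\}.
\]
Let $\tilde C\to P$ be the $\eps$-disc bundle of the tautological line bundle. The
set $P$ is the zero level of $\PP V$. If $v\in L$ and $\xi v\in\mathbb Cv$, then
$\mu_V^\xi(v)=0$ forces $\xi v=0$. So $v$ and $[v]$ have the same stabilizer, and
it is a proper subalgebra of $\h$.

Let $\bar\h\subset\mathfrak u(V)$ be the image of $\h$, with the quotient inner
product. Let $K\subset U(V)$ be the compact group of elements that normalize
$\bar\h$ and preserve this inner product.

Now let $M$ be a Hamiltonian foliation. A \textbf{stratum} of $Z$ is a connected
component of a set $\{x\in Z\mid\dim\g_x=k\}$. The symplectic slice at $x\in Z$ is
$(\g x\oplus J\g x)^\perp$. Let $N_x$ be the orthogonal complement in the slice of
its $\g_x$-fixed part.

\begin{lemma}\label{l:normal}
Each stratum $S$ is an invariant submanifold, on which the orbits form a regular
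transversely symplectic foliation. The pairs $(\g_x,N_x)$, $x\in S$, are conjugate
to a single linear model $(\h,V)$, and $N=Q\times_KV$ for an equivariant foliated
principal $K$-bundle $Q\to S$. This bundle has an invariant basic connection for
which $\g_x^\perp$ acts horizontally.

An invariant neighborhood of $S$ is equivariantly diffeomorphic to a neighborhood
of the zero section in the bundle $p$ over $S$ with fibers
$\g_x^\perp\oplus N_x\ni(\lambda,v)$, in such a way that
\begin{equation}\label{e:model}
\omega+\mu=p^*(\omega|_S)+d_\g\bigl(-\langle\lambda,\theta\rangle
+\tfrac12\omega(v,\nabla v)\bigr).
\end{equation}
Here $\theta:T_xS\to\g x\cong\g_x^\perp$ is the orthogonal projection. In
particular $\mu=\lambda+\mu_{N_x}(v)$, and near $S$ we have
$Z=\{\lambda=0,\ \mu_{N_x}(v)=0\}$.
\end{lemma}

\begin{proof}
We follow the argument of \cite{SL91}. Let $S'\subset Z$ be a locally invariant
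submanifold on which $\dim\g_x$ is constant, and suppose that $T_xS'$ is the sum of
$\g x$ and a complex subspace of the slice. Let $N'$ be the complement of that
subspace in the slice. The normal space of $S'$ is $J\g x\oplus N'_x$, and $d\mu$
identifies $J\g x$ with $\g_x^\perp$.

Projecting the transverse Levi-Civita connection gives an invariant basic unitary
connection on $N'$. Subtracting from the connection form its value on $\theta$
makes $\g_x^\perp$ act horizontally. The right side of \eqref{e:model} is then
equivariantly closed. Its function part is $\lambda+\mu_{N'_x}(v)$, and its
two-form part equals $\omega$ at the points of $S'$. Moser's argument with the
radial homotopy uses only invariant data. By (R2) it gives an equivariant
diffeomorphism that fixes $S'$ and matches the two-forms. The moment maps match
because both vanish on $S'$.

Apply this first to a small piece of the orbit through $x$. Near $x$, the set $Z$
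becomes the product of that piece, the fixed part of the slice, and
$\mu_{N_x}^{-1}(0)$. The stabilizer keeps its dimension exactly where the last
coordinate is zero. This proves the assertions about $S$ and $N$, with $Q_x$ the
set of unitary maps $V\to N_x$ that carry $\bar\h$ isometrically onto the image of
$\g_x$. Now apply the argument to $S'=S$, after projecting the unitary connection
form orthogonally onto the Lie algebra $\mathfrak k$ of $K$.
\end{proof}

Let $Z^\circ$ be the open set where $\dim\g_x$ is locally constant on $Z$. It is
the union of the strata with $P=\emptyset$. It is dense, because every other point
is a limit of points with smaller stabilizer. We define $P^\circ$, $L^\circ$,
$C^\circ$ and $\tilde C^\circ$ in the same way.

On $\{v\ne0\}$ put $\vartheta=\omega(v,\nabla v)/|v|^2$. This form is invariant,
and its restriction to $Z^\circ\setminus S$ is orbit-basic. The form
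$d_\g\vartheta$ descends to $\PP N$.

Suppose that $S$ is compact and $P\neq\emptyset$. Scalar multiplication on $N$
preserves \eqref{e:model} and is generated by $|v|^2/2$. Shrink $M$ to a
neighborhood of $Z$ and perform the symplectic cut \cite{Le95} at a small value of
$|v|$. After a radial change of coordinates this replaces $N$ by its fiberwise
blow-up. We obtain a Hamiltonian foliation $\tilde M$ and a proper equivariant map
$\pi:\tilde M\to M$, which is a diffeomorphism off $\{v=0\}$. An invariant
transverse metric on $\tilde M$ is obtained by gluing in a connection metric.

The new moment map is $\lambda$ plus a positive multiple of $\mu_{N_x}(v/|v|)$. So
the new zero level $\tilde Z$ arises from $Z$ by replacing $Q\times_KC$ with
$Q\times_K\tilde C$. In particular $S$ is replaced by $P_S=Q\times_KP\subset\PP N$,
on which the stabilizers are smaller. We call this the \textbf{blow-up along $S$}.

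\section{Basic intersection cohomology and Kirwan morphisms}\label{s:IH}

Give each stratum the measure that is the product of three densities: the
Riemannian density transverse to the orbits, the density on $\g/\g_x$ given by the
inner product, and a fixed positive density on $T\F$. Consider the following
complexes of sheaves on $Z$, in its usual topology.
\begin{itemize}
\item $\A$ consists of germs along $Z$ of smooth orbit-basic forms on $M$.
\item $\cC$ consists of germs along $Z$ of equivariant basic forms on $M$.
\item $\I(O)$ consists of the measurable forms $\alpha$ on $O\cap Z^\circ$ that are
locally pulled back from local orbit spaces, such that $\alpha$ and its
distributional derivative $d\alpha$ are square-integrable near every point of $O$.
\end{itemize}
The sheaf $\I$ does not depend on the metric, since any two metrics on $M$ are
locally comparable. By Lemma~\ref{l:normal} and induction on $\dim\g_x$, the set
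$Z^\circ$ has finite measure near each $x\in Z$. Thus $\cC$ and $\I$ are
differential graded $\A$-modules containing $1$.

\begin{definition}
The \textbf{basic intersection cohomology} of the reduced space is
$IH(M\red\g)=H(\I(Z))$.
\end{definition}

Flat bundles with finite monodromy will occur on the strata, so we evaluate
sheaves on finite covers. Consider the category whose objects are finite coverings
$W\to O$ of invariant open sets $O\subset Z$, and whose morphisms are continuous
maps over $Z$. A sheaf $\B$ on $Z$ defines a presheaf on this category: $\B(W)$ is
the space of sections of the pullback of $\B$ to $W$.

Let $\DD(Z)$ be the derived category of presheaves of differential graded
$\A$-modules on this category. It is obtained by inverting the maps that are
quasi-isomorphisms on every $W$. Its morphisms induce natural $H(\A(W))$-linear maps
in cohomology. For a stratum $S$ we define $\DD(S)$ in the same way, using the
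algebra $\Omega_S$ of smooth orbit-basic forms on $S$.

\begin{definition}
A morphism is \textbf{unital} if it sends the class of $1$ to the class of $1$. A
\textbf{Kirwan morphism} is a unital morphism $\cC\to\I$ in $\DD(Z)$. It induces a
map $\kappa:H_\g(M,\F)\to H(\cC(Z))\to IH(M\red\g)$.
\end{definition}

Given $W\to O$ and an orbit closure $A\subset O$, we call
$H_A(\B)=\varinjlim_{O'\supset A}H(\B(W|_{O'}))$ a \textbf{stalk} of $\B$.

\begin{lemma}\label{l:local}
Let $\B$ and $\B'$ be bounded below sheaves of differential graded $\A$-modules. A
morphism $\B\to\B'$ in $\DD(Z)$ that is bijective on all stalks is an isomorphism.
The same holds in $\DD(S)$.
\end{lemma}

\begin{proof}
Fix $W\to O$. The assignment $O'\mapsto\B(W|_{O'})$ is a complex of sheaves on the
space of orbit closures of $O$. These sheaves are fine by (R1), so its
hypercohomology is $H(\B(W))$. Sheafifying a zigzag that represents the morphism
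gives an isomorphism in the derived category of that space, and hence in
hypercohomology.
\end{proof}

\begin{lemma}\label{l:smooth}
On a stratum, the smooth orbit-basic forms with values in a flat orthogonal bundle
are included quasi-isomorphically in those for which $\alpha$ and $d\alpha$ are
locally square-integrable. In particular $\A\to\I$ is a quasi-isomorphism over
$Z^\circ$.
\end{lemma}

\begin{proof}
Let $D=d+\delta$ be the Hodge--de Rham operator of the local orbit spaces. Choose an
even Schwartz function $\varphi$ with $\varphi(0)=1$ and Fourier transform supported
in $[-1,1]$. The smoothing operator $\varphi(\eps D)$ and the operator
$h=\delta(1-\varphi(\eps D))D^{-2}$ have propagation at most $\eps$. They are
therefore defined locally and commute with local isometries. For small $\eps$ they
act on any given germ of an orbit-basic form along a compact invariant set.

The operator $h$ preserves smoothness and local square-integrability, and
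$dh+hd=1-\varphi(\eps D)$. So the inclusion is bijective on stalks. For the last
assertion, use also a tubular neighborhood and (R2).
\end{proof}

Let $S$ be a stratum, and let $j$ be the inclusion of $Z\setminus\overline S$ in $Z$.
For a sheaf $\B$ put $\B^\times=(j_*j^*\B)|_S$, with the underived direct image. The
sheaves $\B|_S$ and $\B^\times$ are $\Omega_S$-modules through $p^*$.

\begin{lemma}\label{l:glue}
Let $S$ be a compact stratum. Let $\B,\B'$ be as in Lemma~\ref{l:local}, with
$j^*\B=j^*\B'$. If $\B|_S\to\B^\times$ factors through $\B'|_S\to\B^\times$ in
$\DD(S)$, then there is a morphism $\B\to\B'$ in $\DD(Z)$ that is the identity off
$S$.
\end{lemma}

\begin{proof}
The map $p^*:\Omega_S\to\A|_S$ is a quasi-isomorphism of algebras. Restriction of
scalars along it is an equivalence of derived categories \cite{Ke94}, so we may take
the factorization to be $\A|_S$-linear. Let $i$ be the inclusion of $S$. The sequence
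\[
0\to\B'\to j_*j^*\B\oplus i_*(\B'|_S)\to i_*\B^\times\to0
\]
is exact on every $W$, by the sheaf axiom and the existence of invariant cutoff
functions. The hypothesis gives a morphism from $\B$ to the middle term whose
composite to the last term vanishes. It therefore lifts to $\B'$.
\end{proof}

\section{Equivariant Morse theory for the norm square}\label{s:morse}

We adapt Kirwan's analysis of $|\mu|^2$ \cite{Kir84}, keeping track of a splitting.

\begin{proposition}\label{p:morse}
\begin{itemize}
\item[a)] If $\mu$ is proper, then $H_\g(M,\F)\to H(\cC(Z))$ is surjective.
\item[b)] Let $S$ be a stratum. The restriction from
$W\mapsto\Omega_\g(W\times_S\PP N)$ to the germs of such forms along $P_S$ has a right
inverse in $\DD(S)$.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{1. The critical sets.} Suppose $\mu$ is proper and put $f=|\mu|^2$. A point
$x$ is critical exactly when $\mu(x)\in\g_x$. Moving $x$ along its orbit, assume that
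$\beta=\mu(x)$ lies in a fixed maximal abelian subalgebra $\mathfrak t$. Then $\beta$
is the projection of $\mu(x)$ to $\mathfrak t_x$. That projection is locally constant
on the fixed set of $\mathfrak t_x$. By linearization, only finitely many stabilizers
$\mathfrak t_x$ and components of their fixed sets occur in a compact set. Hence the
critical values are discrete, and each critical level involves finitely many adjoint
orbits.

Let $X$ be the critical set at a level $c>0$. Near $X$, let $b(y)$ be the point of
these adjoint orbits nearest to $\mu(y)$, and put $Y=\{y\mid b(y)\in\g_y\}$. The map
$b$ is basic and equivariant, so it is a submersion onto these orbits. Its fiber $R$
over $\beta$ is an open part of $\mu^{-1}(\g_\beta)$, where $\g_\beta$ is the
centralizer. The fixed set $M^\beta$ is mapped by $\mu$ into $\g_\beta$, so $Y\cap R$
is open in $M^\beta$. Thus $Y$ is an invariant submanifold, and $b(y)$ acts invertibly
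on its normal space at $y$.

At $y\in Y\cap R$ the vector $\grad f=\pm2J\mu(y)_M$ is fixed by $\beta$. Hence
$\grad f$ is tangent to $Y$. After shrinking $Y$ we have $\mu^\beta=c$ on $Y\cap R$,
and so $f=c+|\mu-\beta|^2$ there. It follows that $f_Y:=f|_Y\geq c$, with equality
exactly on $X$.

Let $y\in X\cap R$. The space $\g_\beta^\perp y$ is symplectic, and $T_yR$ is its
symplectic complement. Let $U$ be the sum of the nonzero weight spaces of $\beta$ in
$T_yR$. Since $d\mu$ maps $U$ equivariantly into $\g_\beta$, it vanishes on $U$. So the
Hessian of $f$ on $U$ is twice that of $\mu^\beta$, which is nondegenerate. The space
$\g_\beta^\perp y$ lies in the kernel of the Hessian. The normal space of $Y$ is a
complement of $\g_\beta^\perp y$ in $\g_\beta^\perp y\oplus U$, so the Hessian is
nondegenerate on it.

\textbf{2. A flow.} Near $X$, split the normal bundle of $Y$ by the sign of the normal
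Hessian. In tubular coordinates
\[
f=f_Y(y)+q_+(x_+)-q_-(x_-)+O(|x|^3),
\]
with $q_\pm$ positive definite. Let $\zeta$ be the sum of
$-x_+\partial_{x_+}+x_-\partial_{x_-}$ and the horizontal lift of $-\grad f_Y$, for an
invariant metric connection that preserves the splitting. Then
\[
\zeta f=-|df_Y|^2-2q_+(x_+)-2q_-(x_-)+O(|df_Y||x|^2+|x|^3),
\]
which is negative near $X$ except on $X$. Glue $\zeta$ to $-\grad f$ away from $X$ by
an invariant partition of unity.

Put $E^\pm=\{f<c\pm\eps\}$ and $\Sigma=\{x_-=0\}\cap E^+$. For small $\eps$, the set
$\Sigma$ is a closed submanifold of $E^+$. It lies in the region where $\zeta$ is given
by the formula above, and it retracts radially onto $Y\cap E^+$. A trajectory in $E^+$
that never enters $E^-$ approaches $X$. Since $|x_-|$ grows exponentially there unless
it vanishes, the trajectory lies in $\Sigma$. So the flow makes
$E^-\hookrightarrow E^+\setminus\Sigma$ an equivariant homotopy equivalence.

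\textbf{3. Families.} For b), apply Steps 1 and 2 to the action of $\bar\h$ on $\PP V$,
making all choices $K$-invariant. Then pass to the bundles associated with $Q$, pulled
back to $W$, and keep the same notation. All the homotopies preserve the fibers. We
lift $b$ to the orthogonal complement of the kernel of $\g_x\to\mathfrak u(N_x)$. It
becomes a basic equivariant map $b:Y\to\g$ with $b(y)\in\g_y$. Its values lie in
finitely many adjoint orbits, because the pairs $(\g_x,N_x)$ are conjugate.

The next step applies to both situations. We treat the components of $Y\cap E^+$
separately, and write $Y$ for one of them.

\textbf{4. Division by the Euler form.} Fix a value $\beta$ of $b$ and put
$Y'=b^{-1}(\beta)\subset Y$. We claim that restriction
$\Omega_\g(Y)\to\Omega_{\g_\beta}(Y')$ is a quasi-isomorphism. Let $G$ be the simply
connected group of $\g$, and put
\[
\hat Y=\{(a,y)\in G\times Y\mid b(y)=\mathrm{Ad}_a\beta\}.
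\]
The diagonal action of $\g$ and the right action of $\g_\beta$ commute, and both are
free and isometric. So (R4) applies to each. The $\g_\beta$-basic forms are the basic
forms on $Y$, since $G_\beta$ is connected. The $\g$-basic forms restrict
isomorphically to the basic forms on $\{1\}\times Y'$. Indeed, paths in $G$ lift along
the orbits because orbits in $Y$ have compact closure. Homotopic paths give maps
between fibers that are homotopic along the leaves, and such maps pull back basic forms
in the same way. The claim follows by restricting the $(\g\times\g_\beta)$-Cartan
complex to $\{1\}\times Y'$ and the diagonal copy of $\g_\beta$.

So the restriction $\rho:\Omega_\g(\Sigma)\to\Omega_{\g_\beta}(Y')$ is a
quasi-isomorphism. The action of $b$ orients the normal bundle of $\Sigma$; let $r$ be
its rank. Let $t:\Omega_\g(\Sigma)[-r]\to\Omega_\g(E^+)$ be the Thom map, with support
disjoint from $E^-$. Then $(t\alpha)|_{Y'}=e\wedge\rho\alpha$, where $e$ is the Euler
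form.

The element $\beta$ is central in $\g_\beta$ and acts trivially on $Y'$. Hence
$\Omega_{\g_\beta}(Y')=\Omega_{\g'}(Y')[u]$, with $\g'=\g_\beta\cap\beta^\perp$. As a
polynomial in $u$, the form $e$ has closed even coefficients. Its leading coefficient is
a nonzero constant, proportional to the Pfaffian of $\beta$. Taking the quotient in
polynomial division by $e$ is therefore a chain map, linear over $\Omega_{\g'}(Y')$.

Restriction to $Y'$, division by $e$ and $\rho^{-1}$ compose to a left inverse of $t$ in
the derived category. In particular $t$ is injective in cohomology. By (R3) and Step 2,
the natural map from the mapping cone of $t$ to $\Omega_\g(E^-)$ is a
quasi-isomorphism. The resulting triangle splits, so $\Omega_\g(E^+)\to\Omega_\g(E^-)$
has a right inverse. In case b) all the maps used are natural in $W$ and
$\Omega_S$-linear, so this right inverse lies in $\DD(S)$.

\textbf{5. Conclusion.} Between critical values the gradient flow shows that
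restriction is a quasi-isomorphism. The same is then true of restriction from
$\{f<\eps\}$ to germs along $f^{-1}(0)$, for small $\eps$; in case b) use
Lemma~\ref{l:local}. In case b) there are finitely many critical values, and we compose
the right inverses. In case a) a class extends to a compatible sequence of classes on an
exhaustion by sublevel sets. By Milnor's exact sequence it extends to $M$.
\end{proof}

\begin{corollary}\label{c:conn}
If $P\ne\emptyset$, then $P^\circ$ is connected. In particular its orbits have a constant
codimension $2n$.
\end{corollary}

\begin{proof}
Proposition~\ref{p:morse} a) for $\PP V$, in degree zero, shows that $P$ is connected. By
Lemma~\ref{l:normal} and induction on $\dim\h$, each point of $P$ has a neighborhood that
meets $P^\circ$ in a connected dense set.
\end{proof}

\section{Square-integrable basic forms on cones}\label{s:cones}

Fix a linear model with $P\neq\emptyset$. For $F=P,L,C,\tilde C$, let $\HH(F)$ be the
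space of square-integrable $\h$-basic forms on $F^\circ$, with the maximal domain for
$d$. This is a Hilbert complex on which $K$ acts unitarily. We write $IH(F)$ for its
cohomology.

A Hilbert complex with finite-dimensional cohomology has closed ranges \cite{BL92}. It
then has a bounded homotopy $h=d^*\Delta^{-1}$ with $dh+hd=1-\Pi$, where $\Pi$ is the
harmonic projection. The operator $h$ commutes with unitary automorphisms.

\begin{definition}
A linear model is \textbf{Lefschetz} if $IH(P)$ is finite-dimensional, vanishes in odd
degrees, and $\omega^k:IH^{n-k}(P)\to IH^{n+k}(P)$ is bijective for all $k\geq0$. Models
with $P=\emptyset$ count as Lefschetz.
\end{definition}

In the rest of this section the model is Lefschetz. We denote by $\Prim\subset IH(P)$ the
primitive part. It lies in degrees at most $n$.

\begin{lemma}\label{l:cone}
The space $IH(L)$ is finite-dimensional. Pullback gives isomorphisms
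\[
\Prim\cong IH^{\leq n}(L)\cong IH(C),\qquad IH(P)\cong IH(\tilde C).
\]
Forms vanishing near the vertex are dense in the domain of $d$ on $C$, for the graph
norm.
\end{lemma}

\begin{proof}
Averaging over the scalars is homotopic to the identity by a bounded homotopy. The
$S^1$-invariant forms on $L$ are $a+\vartheta\wedge b$ with $a,b\in\HH(P)$, and
$d\vartheta$ is a nonzero multiple of $\omega$. The resulting Gysin sequence and the
Lefschetz property give the assertions about $L$.

Write a form on $C$ as $a+dr\wedge b$, where $r=|v|$. A component of degree $k$ along $L$
is integrated against $r^w\,dr$, with $w=2n+1-2k$. So the homotopy $h$ of $\HH(L)$,
applied for each $r$, satisfies $\|r^{-1}h\alpha\|\leq\mathrm{const}\,\|\alpha\|$.
Mollifying in $r$ shows that $dh+hd=1-\Pi$ still holds on $C$. Thus $\HH(C)$ is homotopy
equivalent to the sum of the complexes
\[
IH^k(L)\otimes\bigl(L^2(r^wdr)\xrightarrow{\ d/dr\ }L^2(r^wdr)\bigr).
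\]
Here $w$ is odd. By Cauchy--Schwarz, $d/dr$ has the bounded right inverse
$-\int_r^\eps$ if $w>0$, and $\int_0^r$ if $w<0$. Constants are square-integrable exactly
when $w>0$. This computes $IH(C)$.

On $\tilde C^\circ$ we may remove the zero section, since a submanifold of codimension
two does not affect the maximal domain. The $S^1$-invariant forms are
$a+\vartheta\wedge b$, with $a$ and $b$ forms on $(0,\eps)\times P$. They are integrated
against $r\,dr$ and $r^{-1}dr$ respectively. Repeat the preceding computation with the
homotopy of $\HH(P)$. The subcomplex $b=0$ has cohomology $IH(P)$, and the quotient is
acyclic.

Finally let $\mathcal D$ be the graph closure of the forms vanishing near the vertex. It
is a subcomplex. Cutting off at scale $s\to0$ shows that it contains every $\alpha$ in
the domain with $\alpha/r\in L^2$. Hence it contains $\alpha-\Pi\alpha=dh\alpha+hd\alpha$.
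It remains to treat a function $a(r)$ with $a,a'\in L^2(r^wdr)$. If $w<0$, then
$a(r)=\int_0^ra'$, so $|a(r)|^2=o(r^{1-w})$ and the same cutoffs work. If $w>0$, truncate
$a$ to a bounded function and use logarithmic cutoffs.
\end{proof}

Now let $S$ be a stratum with model $(\h,V)$. Let $\I_F$ be the sheaf on $S$ of
orbit-basic forms on $Q\times_KF^\circ$ which, together with their differentials, are
square-integrable over compact subsets of $S$. We use the connection metric.

The tangent space to an orbit is the sum of the horizontal lift of $\g x$ and of the
vertical space $\g_xv$. So on a local transversal $T$ to the orbits in $S$, a section of
$\I_F$ is a form with values in $\HH(F)$, and the measure is a product. The connection
form of $Q$ is orbit-basic modulo $\bar\h$, so the bigrading that it defines does not
depend on $T$. In this bigrading
\begin{equation}\label{e:d}
d=d_F+\nabla+\mathcal R,
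\end{equation}
where $\mathcal R$, contraction with the curvature, is locally bounded and raises the
degree along $T$. The formula is to be read on smooth forms with values in the $K$-smooth
vectors of $\Dom d_F$. Convolution on $T$ and on $K$ shows that these are locally dense in
the graph norm.

Let $\mathsf V$ be a finite-dimensional graded representation of $K/K^0$. Let
$\Omega_S(\mathsf V)$ denote the smooth orbit-basic forms with values in the flat bundle
$Q\times_K\mathsf V$. Suppose that $\sigma$ is a $K$-equivariant map of degree zero from
$\mathsf V$ to the cocycles of the Cartan complex
$(S(\mathfrak k/\bar\h)^*\otimes\Dom d_F)^{K^0}$. Substituting the curvature gives an
$\Omega_S$-linear chain map $\ell:\Omega_S(\mathsf V)\to\I_F$.

\begin{lemma}\label{l:LH}
Suppose that the map $\mathsf V\to IH(F)$ induced by $\sigma$ is injective, and is
surjective in degrees at most $k$. Then on every $W$, the map $\ell$ is bijective in
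cohomology in degrees at most $k$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:smooth} we may allow locally square-integrable coefficients in
$\Omega_S(\mathsf V)$. The mapping cone of $\ell$ then consists of forms with values in
the mapping cone of $\mathsf V\to\HH(F)$. Its differential again has the form
\eqref{e:d}, with the curvature terms of $\ell$ included in $\mathcal R$.

The fiber complex has finite-dimensional cohomology, and none in degrees at most $k$. Its
homotopy $h$ is $K$-equivariant. So $h$ acts on the total complex and anticommutes with
$\nabla$. On the dense subspace above, and hence on the whole domain,
\[
dh+hd=1-\Pi+(\mathcal Rh+h\mathcal R).
\]
In total degree at most $k$ we have $\Pi=0$, and the last term is nilpotent. Thus $dh+hd$
is bijective on the cocycles of these degrees, and they are all exact.
\end{proof}

\begin{proposition}\label{p:IC}
\begin{itemize}
\item[a)] There is an $\Omega_S$-linear quasi-isomorphism
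$\ell:\Omega_S(\Prim)\to\I|_S$.
\item[b)] The map $\I|_S\to\I^\times$ is bijective on stalks in degrees at most $n$.
\item[c)] Let $S$ be compact and let $\pi$ be the blow-up along $S$. In $\DD(S)$, the maps
from $\I|_S$ and from $(\pi_*\I_{\tilde Z})|_S$ to $\I^\times$ factor through each other.
\end{itemize}
\end{proposition}

\begin{proof}
The group $K^0$ acts trivially on $IH(P)$, by Cartan's formula. Filter the Cartan complex
of $\HH(P)$ by polynomial degree. The first page of the spectral sequence is
$(S(\mathfrak k/\bar\h)^*)^{K^0}\otimes IH(P)$. It is even, so the sequence degenerates.
Each primitive class therefore extends to a Cartan cocycle. Averaging over $K/K^0$ gives
a map $\sigma$ on $\Prim$.

The coefficients of these cocycles, and their differentials, have degree at most $n$. So
their pullbacks to $C$ lie in the domain of $d$. Apply Lemmas~\ref{l:cone} and~\ref{l:LH}
with $F=C$, and let $\eps\to0$. This proves a).

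The pullback $\I_L\to\I^\times$ is a quasi-isomorphism. To see this, use the usual
homotopy in the variable $r$, with its base point averaged against a bump function. Now b)
follows from Lemma~\ref{l:LH} with $F=L$.

For c), extend $\sigma$ to $IH(P)=\bigoplus\omega^j\Prim$ by multiplying with powers of
the equivariant differential of $\vartheta$. Lemma~\ref{l:LH} with $F=\tilde C$ gives a
quasi-isomorphism $\Omega_S(IH(P))\to(\pi_*\I_{\tilde Z})|_S$. On the $j$-th summand, its
composite to $\I^\times$ is $a\mapsto(d\vartheta)^j\wedge\ell(a)$, up to a constant. For
$j\geq1$ this has the null-homotopy
$a\mapsto\vartheta\wedge(d\vartheta)^{j-1}\wedge\ell(a)$. So the inclusion of the summand
$j=0$ and the projection onto it give the two factorizations.
\end{proof}

\section{The hard Lefschetz property of the links}\label{s:HL}

Let $(\mathrm L_m)$ be the statement that all linear models with $\dim\h\leq m$ are
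Lefschetz.

In this section $\F$ is the foliation by points. On a stratum we orient the local orbit
spaces by $\omega$, and we integrate orbit-basic forms of top degree using the measure of
Section~\ref{s:IH}. Lift a vector field from a local orbit space, orthogonally to the
orbits. The lift commutes with $\g$, so its flow preserves the stabilizers and the density
on $\g/\g_x$. Its divergence is therefore the Riemannian divergence of the original field.

This has two consequences. First, $\int d\gamma=0$ for an orbit-basic form $\gamma$ with
compact support in a stratum and with $\gamma,d\gamma\in L^1$. Second, the formal adjoint
of $d$ is the codifferential $\delta$ of the local orbit spaces.

\begin{lemma}\label{l:stokes}
Assume $(\mathrm L_m)$, and assume that $\dim\g_x\leq m$ on $Z$. If
$\alpha,\beta\in\I(Z)$ and $\alpha$ has compact support in $Z$, then
$\int_{Z^\circ}d(\alpha\wedge\beta)=0$.
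\end{lemma}

\begin{proof}
We use induction on $m$. By (R1) we may assume that $\alpha$ is supported in the model
neighborhood of a stratum $S$. The case $S\subset Z^\circ$ was noted above, so let
$P\neq\emptyset$. By induction the formula holds on $C\setminus\{0\}$. By the density
assertion of Lemma~\ref{l:cone} it holds on $C$.

It follows that fiber integration satisfies
$p_*d(\alpha\wedge\beta)=d\,p_*(\alpha\wedge\beta)$. This is immediate for forms that are
smooth along a local transversal $T$ with values in $\Dom d_C$. The general case follows
by convolution on $T$. Now integrate over $S$.
\end{proof}

\begin{proposition}\label{p:HL}
Assume $(\mathrm L_m)$. Let $(\h,V)$ be a linear model with $\dim\h\leq m+1$, such that
$P\neq\emptyset$ and $IH(P)$ is finite-dimensional. Then
$\omega^k:IH^{n-k}(P)\to IH^{n+k}(P)$ is bijective for all $k\geq0$.
\end{proposition}

\begin{proof}
Replace $\h$ by $\bar\h$, and let $H\subset U(V)$ be the connected subgroup with this Lie
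algebra. We use complex coefficients.

\textbf{1. Self-adjointness.} An equation between orbit-basic distributions can be tested
on compactly supported smooth orbit-basic forms. To see this, average the horizontal part
of a test form over the closure of $H$. Together with Lemma~\ref{l:stokes}, this shows that
the adjoint of $d$ in $\HH(P)$ is $\delta$ with its maximal domain. Hence $D=d+\delta$ is
self-adjoint on the forms for which
\[
\mathcal E(u)=\|u\|^2+\|du\|^2+\|\delta u\|^2
\]
is finite, and $\mathcal E(u)=\|(D+i)u\|^2$. Since the ranges are closed, $IH(P)=\ker D$.

\textbf{2. Removing the generic stabilizer.} By Corollary~\ref{c:conn} the stabilizers on
$P^\circ$ are conjugate to one subalgebra $\mathfrak r$. Let $H'$ be its normalizer in $H$,
with Lie algebra $\mathfrak r\oplus\mathfrak c$, where $\mathfrak c\perp\mathfrak r$. Let
$P'\subset P^\circ$ be the set of points with stabilizer $\mathfrak r$. Then
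$P^\circ=H\times_{H'}P'$, and $H/H'$ is compact. So restriction identifies $\HH(P)$ with
the complex of square-integrable $H'$-basic forms on $P'$, up to a constant factor in the
norm.

Choose an orthonormal basis $\xi_1,\dots,\xi_l$ of $\mathfrak r^\perp\subset\h$. On
$\PP(V^{\mathfrak r})$ put
\[
\varphi=\log\frac{|v\wedge\xi_1v\wedge\dots\wedge\xi_lv|^2}{|v|^{2l+2}}-c_0,
\]
where the exterior product is taken over $\mathbb C$ and $c_0$ is so large that
$\varphi\leq-1$. Let $M'=\{\varphi>-\infty\}$. The function $\varphi$ is $H'$-invariant, and
$\mathfrak c$ acts on $M'$ with zero stabilizers. On $V^{\mathfrak r}$ the moment map takes
values in $\mathfrak c$. If $\mu_V(v)=0$, the Hermitian products of
$v,\xi_1v,\dots,\xi_lv$ are real, so these vectors are independent over $\mathbb C$ exactly
when they are independent over $\mathbb R$. Hence $P'$ is the zero level of $\mathfrak c$
in $M'$.

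\textbf{3. Complete approximations.} Put $\psi=-\log(-\varphi)$, a proper function on $M'$.
We have $i\partial\bar\partial\varphi\geq-c_1\omega$ for some constant $c_1>0$. Hence for
small $\eps>0$,
\[
\omega_\eps:=\omega+\eps\,i\partial\bar\partial\psi\ \geq\
\tfrac12\omega+\eps\,i\partial\psi\wedge\bar\partial\psi .
\]
So $\omega_\eps$ is a K\"ahler form for which $d\psi$ is bounded. Since
$i\partial\bar\partial\psi$ has an invariant primitive, $\omega_\eps$ has a moment map
$\mu+\eps\mu'$ for $\mathfrak c$. Let $P_\eps$ be its zero level. It is a closed submanifold
of $M'$, and its orbit foliation is transversely K\"ahler.

The operator $D_\eps=d+\delta_\eps$ is essentially self-adjoint on compactly supported
smooth $H'$-basic forms on $P_\eps$. Indeed, a form orthogonal to the range of
$D_\eps\pm i$ is smooth, by ellipticity on the local orbit spaces. It then vanishes by
Gaffney's argument, with cutoffs that are functions of $\psi$.

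Let $\Lambda_\eps$ be the adjoint of $\omega_\eps\wedge$. Fix $t\in\mathbb R$ and put
$\tau_\eps=\exp t(\omega_\eps\wedge{}-\Lambda_\eps)$. This operator is pointwise unitary,
and it commutes with $D_\eps^2$ by the K\"ahler identities. Therefore
\begin{equation}\label{e:energy}
\mathcal E_\eps(\tau_\eps u)=\mathcal E_\eps(u)\qquad\text{for all }u\in\Dom D_\eps .
\end{equation}

\textbf{4. The limit.} Over any relatively compact invariant open subset of $P'$, and for
small $\eps$, the manifold $P_\eps$ is an equivariant normal graph that converges smoothly
to $P'$. We use these graphs to transport forms. Let $g$ be a compactly supported smooth
$H'$-basic form on $P'$, and put $u_\eps=(D_\eps+i)^{-1}g$. Then
$\mathcal E_\eps(u_\eps)\to\|g\|^2$.

A subsequence of $u_\eps$ converges weakly on compact sets to a form $u$ with
$\mathcal E(u)<\infty$ and $(D+i)u=g$. By Step 1, $u=(D+i)^{-1}g$ and
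$\mathcal E(u)=\|g\|^2$. Lower semicontinuity and \eqref{e:energy} give
\[
\mathcal E(\tau_0u)\leq\liminf\mathcal E_\eps(\tau_\eps u_\eps)=\|g\|^2=\mathcal E(u).
\]
Such forms $u$ are dense in $\Dom D$, so the inequality holds on all of $\Dom D$. Since
$\tau_0$ is unitary, it preserves $\ker D$.

Differentiate in $t$ and separate degrees. We find that $\omega\wedge$ and $\Lambda_0$
preserve $\ker D$. They generate a representation of $\mathfrak{sl}_2$ on this
finite-dimensional space, and the proposition follows.
\end{proof}

\section{Kirwan surjectivity}\label{s:main}

\begin{proposition}\label{p:exist}
Assume $(\mathrm L_m)$. Let $M$ be a Hamiltonian foliation such that $Z$ is compact and
$\dim\g_x\leq m$ on $Z$. Then there are unital morphisms $\cC\to\I$ and $\I\to\cC$ in
$\DD(Z)$.
\end{proposition}

\begin{proof}
We use induction on $m$, and we may assume that $Z$ is connected.

Suppose first that $Z$ is a single stratum, as is the case when $m=0$. By
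Lemma~\ref{l:smooth}, $\I\cong\A\to\cC$ is a unital morphism. For the other direction,
restrict an equivariant form near $x$ to $\{y\in Z\mid\g_y=\g_x\}$. The orthogonal
complement of $\g_x$ in its normalizer acts freely on this submanifold, and the local
quotient is the local orbit space of $Z$. Apply the Cartan map (R4) of the metric
connection. This construction commutes with holonomy and with the flows of $\g$. So it
defines a map of algebras $\cC\to\Omega_Z\subset\I$ that extends the restriction of
orbit-basic forms.

In the remaining case, the strata with $\dim\g_x=m$ are compact, finite in number, and have
$P\neq\emptyset$. Let $\pi:\tilde M\to M$ be the blow-up along all of them. Their model
neighborhoods are disjoint, so we write the argument for a single stratum $S$. The
stabilizers on $\tilde Z$ have dimension less than $m$, so the two morphisms exist on
$\tilde Z$. The exact functor $(\pi_*\B)(W)=\B(W\times_Z\tilde Z)$ turns them into unital
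morphisms between $\pi_*\cC_{\tilde Z}$ and $\pi_*\I_{\tilde Z}$ in $\DD(Z)$.

It remains to construct morphisms
\[
\I\rightleftarrows\pi_*\I_{\tilde Z},\qquad \cC\rightleftarrows\pi_*\cC_{\tilde Z}
\]
that are the identity off $S$. They will be unital, because a class of degree zero is
determined by its restriction to the dense complement of $S$ or of $P_S$. The first pair
comes from Proposition~\ref{p:IC} c) and Lemma~\ref{l:glue}. The morphism
$\cC\to\pi_*\cC_{\tilde Z}$ is $\pi^*$.

For the last morphism, let $\cC_S$ be the Cartan complex of $S$, and put $e=d_\g\vartheta$.
The map
\[
\bigoplus_{0\leq k<\dim_{\mathbb C}V}\cC_S(W)[-2k]\longrightarrow\Omega_\g(W\times_S\PP N),
\qquad(a_k)\longmapsto\sum e^k\wedge p^*a_k,
\]
is a quasi-isomorphism. To see this, filter by the degree along $S$ plus twice the
polynomial degree. The leading differential is the vertical one, and Hodge theory on the
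fibers shows that the map is bijective on the first page.

Scaling $\lambda$ and the tautological fibers identifies $(\pi_*\cC_{\tilde Z})|_S$, up to
quasi-isomorphism, with the germs along $P_S$ of forms on $\PP N$. By
Proposition~\ref{p:morse} b), the resulting map
\[
\textstyle\bigoplus_k\cC_S[-2k]\longrightarrow(\pi_*\cC_{\tilde Z})|_S
\]
has a right inverse in $\DD(S)$. On a summand with $k\geq1$, its composite to $\cC^\times$
has the null-homotopy $a\mapsto\vartheta\wedge e^{k-1}\wedge p^*a$. On the summand $k=0$ the
composite factors through $\cC|_S$. So $(\pi_*\cC_{\tilde Z})|_S\to\cC^\times$ factors
through $\cC|_S$, and Lemma~\ref{l:glue} applies.
\end{proof}

\begin{proposition}\label{p:rigid}
Under the same hypotheses, every unital morphism $\phi:\I\to\I$ in $\DD(Z)$ is an
isomorphism.
\end{proposition}

\begin{proof}
Over $Z^\circ$, the module $H(\I(W))$ is generated by $1$ over $H(\A(W))$, so $\phi$ induces
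the identity. We show by induction on $k$ that $\phi$ is an isomorphism over the open set
$\{\dim\g_x\leq k\}$. By Lemma~\ref{l:local} it is enough to consider the stalk at an orbit
closure $A$ in a stratum $S\not\subset Z^\circ$ with $\dim\g_x=k$.

Pull back the covering $Q/K^0\to S$ to the model neighborhood, and replace $W$ by the
corresponding Galois cover. The original stalk is the invariant part of the new one, and
$\phi$ commutes with the deck transformations. So we may assume that the flat bundle $\Prim$
is trivial on $W|_S$. By Proposition~\ref{p:IC} a),
\[
H_A(\I)=\mathsf R\otimes\Prim,\qquad\text{where }\mathsf R=H_A(\A).
\]
This is a free graded $\mathsf R$-module with finitely many generators, all of degree at
most $n$.

In degrees at most $n$ we have $H_A(\I)\cong H_A(\I^\times)$, by Proposition~\ref{p:IC} b).
The map $\phi$ is bijective on the right side by induction. So the image of $\phi$ contains
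the generators, and $\phi$ is surjective by linearity. Order the generators by degree. The
matrix of $\phi$ is then block triangular. Its diagonal blocks are surjective square matrices
over $\mathsf R^0$, so they are invertible. Hence $\phi$ is bijective on $H_A(\I)$.
\end{proof}

\begin{theorem}[\textbf{Kirwan Surjectivity}]\label{t:main}
Every linear model is Lefschetz. For a Hamiltonian foliation with proper moment map, Kirwan
morphisms exist. Each has a right inverse in $\DD(Z)$ and induces a surjection
$\kappa:H_\g(M,\F)\to IH(M\red\g)$.
\end{theorem}

\begin{proof}
Assume $(\mathrm L_m)$, and suppose that $\dim\g_x\leq m$ on $Z$. Proposition~\ref{p:exist}
provides a Kirwan morphism and a unital morphism $s:\I\to\cC$. For any Kirwan morphism
$\kappa$, the composite $\kappa s$ is invertible by Proposition~\ref{p:rigid}. Hence
$s(\kappa s)^{-1}$ is a right inverse of $\kappa$. Together with
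Proposition~\ref{p:morse} a), this gives the surjection.

Now let $(\h,V)$ be a linear model with $\dim\h\leq m+1$. The stabilizers on $P$ have
dimension at most $m$, so $H_\h(\PP V)\to IH(P)$ is surjective. The projective bundle formula
in the proof of Proposition~\ref{p:exist}, over a point, shows that $H_\h(\PP V)$ is even and
finite-dimensional in each degree. The same follows for $IH(P)$, which vanishes above degree
$2n$. Proposition~\ref{p:HL} now gives $(\mathrm L_{m+1})$.

The statement $(\mathrm L_0)$ holds because $\h=0$ forces $V=0$. The theorem follows by
induction.
\end{proof}

\begin{corollary}\label{c:main}
Suppose in addition that the stabilizers on $Z^\circ$ are zero. Then $H_\g(M,\F)$ and
$IH(M\red\g)$ have the same image in $H_\g(Z^\circ,\F)\cong H(\I(Z^\circ))$. In particular,
if $0$ is a regular value, then $H_\g(M,\F)\to H_\g(Z,\F)$ is surjective.
\end{corollary}

\begin{proof}
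Over $Z^\circ$ the maps $\A\to\cC$ and $\A\to\I$ are quasi-isomorphisms, by (R4) and
Lemma~\ref{l:smooth}. A Kirwan morphism is unital and linear, so over $Z^\circ$ it induces
the resulting identification. It commutes with restriction from $Z$ to $Z^\circ$, and
Theorem~\ref{t:main} applies.
\end{proof}

\section{Hamiltonian actions on symplectic orbifolds}\label{s:orb}

Let a compact connected Lie group $G$ act on an effective symplectic orbifold $B$ with a
proper moment map $\Phi$. As in \cite[Section 9]{LW24}, the unitary frame bundle $M$ of $B$ is
a Hamiltonian foliation with $H_\g(M,\F)=H_G(B)$. Its orbits are closed, and the orbit space
of $Z$ is $B_0=\Phi^{-1}(0)/G$.

The complex $\I$ defines a complex of fine sheaves on $B_0$. On the open stratum it resolves
the constant sheaf. At a stratum of codimension $2n+2$, Proposition~\ref{p:IC} and the
Poincar\'e lemma show that its stalk cohomology vanishes above degree $n$, and that the
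attaching map is bijective up to degree $n$. With real coefficients these conditions
characterize the middle perversity intersection complex \cite{GM83}. That the strata are
orbifolds does no harm, since this complex is compatible with finite quotients. We obtain the
following.

\begin{theorem}
The space $IH(M\red\g)$ is the middle perversity intersection cohomology of $B_0$, and every
Kirwan morphism induces a surjection $H_G(B;\mathbb R)\to IH(B_0;\mathbb R)$.
\end{theorem}

\section{Examples outside the hypotheses}\label{s:ex}

\begin{proposition}
Let $\g=\mathbb R$, and let $0$ be a regular value. The map $H_\g(M,\F)\to H_\g(Z,\F)$ can
fail to be surjective in each of the following situations.
\begin{itemize}
\item[a)] $M$ is compact and the action comes from a circle action, but $\F$ is not
Riemannian.
\item[b)] $M$ is compact and $\F$ is Riemannian, but the action is not isometric.
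\item[c)] $\F$ is Riemannian and the action is isometric, but $\mu$ is not proper.
\end{itemize}
\end{proposition}

\begin{proof}
a) Let the circle rotate the first factor of $S^2\times\mathbb R^2/\mathbb Z^2$, with moment
map the height $z\in[-1,1]$. Let $x,y$ be the coordinates on the torus. Choose a function
$a(z)$ equal to $0$ near $z=0$ and to $1$ near $z=1$. Let $\Psi$ be the time-one map of the
Hamiltonian $a(z)\cos(2\pi x)/2\pi$. It commutes with the circle action and preserves $z$. Let
$M$ be its mapping torus, with the suspension foliation. The basic forms are the
$\Psi$-invariant forms.

Since $\Psi$ is the identity near $z=0$, the form $dy$ defines a class in $H^1_\g(Z,\F)$. An
extension to $M$ would be a $\Psi$-invariant form $dy+dF$. On the torus $z=1$ we have
$\Psi(x,y)=(x,y\pm\sin2\pi x)$. Invariance forces $F\circ\Psi-F\pm\sin2\pi x$ to be constant
there. But this function is $0$ at the fixed points with $x=0$, and $\pm1$ at those with
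$x=\frac14$.

For b) and c) take the foliation by points. In b), let $\mu$ be a function on $S^2$ with a
disconnected regular zero level. In c), rotate the first factor of $S^2\times S^2$ and remove
the product of the two equators. In both cases $M$ is connected and $Z$ is not, so surjectivity
fails in degree zero.
\end{proof}

\end{document}
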